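\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,float,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{Sparse Satisfiable Formulas and Sparse $k$-Colorable Graphs\\ Are Easy on Average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coja-Oghlan, Krivelevich and Vilenchik showed that almost all satisfiable $3$-CNF formulas with $n$ variables and $m\ge Cn$ clauses can be solved in polynomial time, and proved the same for $k$-colorable graphs. Their results do not bound the average running time. At constant density, such bounds were known only for planted distributions, by work of Krivelevich and Vilenchik and of B\"ottcher.

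We settle the uniform case of both problems. Our first result is a deterministic algorithm that solves every satisfiable $r$-CNF formula, and whose average running time over all satisfiable formulas with $m\ge C_rn$ clauses is $O(m)$. Our second result is a deterministic algorithm that $k$-colors every $k$-colorable graph, and whose average running time over all such graphs with $m\ge Ck^2n$ edges is polynomial. Here $C$ and the exponent are absolute constants, and $k$ may grow with $n$.

Both proofs rest on a rigid substructure that forces the rest of the solution, loosely resembling the one in the hypergraph coloring oracle of Marcussen, Pyne, Rubinfeld, Shapira and Tauber. We show that such a substructure also lets one resample part of a uniformly random satisfiable instance. This avoids the exponential loss incurred when comparing with the planted distribution.
\end{abstract}

\section{Introduction}

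Satisfiability and graph coloring are two of the basic NP-hard search problems, and much of the study of average case algorithms has grown around them. We begin with the definitions. An \emph{$r$-CNF formula} on $n$ variables is a set of clauses, each a disjunction of literals of $r$ distinct variables. A \emph{$k$-coloring} of a graph gives its vertices colors from $[k]$ so that adjacent vertices get different colors. For $r,k\ge3$ it is NP-hard to find a solution even when one is promised to exist. It is thus natural to fix the number $m$ of clauses or edges, and to ask how long this takes on average over \emph{all} the instances that have a solution.

For dense instances the answer is known. Turner \cite{Tur} colored almost all $k$-colorable graphs in polynomial time. Dyer and Frieze \cite{DF} obtained the stronger conclusion that the average running time is polynomial, and Ku\v{c}era \cite{Kuc} extended this to $k=o(\sqrt n/\log n)$. Recently Marcussen, Pyne, Rubinfeld, Shapira and Tauber obtained optimal average running times for $2$-colorable hypergraphs \cite{MPRST1}, and for $k$-colorable graphs with $k\le n^{1/37}$ \cite{MPRST2}.

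For sparse instances, where $m/n$ is a large constant, most work concerns \emph{planted} distributions. There one first picks a solution and then picks random constraints that it satisfies. Alon and Kahale \cite{AK} and Flaxman \cite{Fla} solved planted coloring and planted $3$-SAT with high probability. B\"ottcher \cite{Bot} and Krivelevich and Vilenchik \cite{KV} did so in polynomial expected time. The uniform distribution is harder to analyze, since its constraints are dependent. It is close to the planted one when $m/n$ is a large multiple of $\log n$ \cite{BBG}, but not at constant density. There, Chen \cite{Chen} gave an exponential time algorithm for satisfiability, and Coja-Oghlan, Krivelevich and Vilenchik \cite{CKV1,CKV2} gave polynomial time algorithms for both problems that succeed with high probability.

These papers left open whether the sparse uniform distribution can be solved in polynomial \emph{average} time, and to our knowledge the problem has remained open since. We give a positive answer for both problems.

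\subsection{A Linear Time Algorithm for Satisfiability}

By a \emph{solver} we mean a deterministic algorithm that finds a solution of every instance that has one. Formulas are given as lists of clauses, and time is measured on a RAM with words of $O(\log n)$ bits.

\begin{theorem}\label{thm:sat}
For every $r\ge3$ there are a constant $C_r$ and a solver for $r$-SAT with the following property. For all $n$ and all $m\ge C_rn$, its average running time over the satisfiable $r$-CNF formulas with $n$ variables and $m$ clauses is $O_r(m)$.
\end{theorem}

When $m=O(n)$ this is optimal, since the solver has to write down $n$ values.

\subsection{Coloring Graphs of Average Degree $Ck^2$}

For coloring we also keep track of the dependence on $k$, which is part of the input.

\begin{theorem}\label{thm:col}
There are an absolute constant $C$ and a solver for $k$-coloring with the following property. For all $n$, all $k\ge3$ and all $m\ge Ck^2n$, its average running time over the $k$-colorable graphs on $[n]$ with $m$ edges is $n^{O(1)}$. The exponent is absolute.
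\end{theorem}

The order $k^2$ is a natural limit, since planted coloring is predicted to be hard for average degrees between the colorability threshold and $(k-1)^2$ \cite{KZ}. We prove no lower bound, and we do not try to optimize $C$ or $C_r$. Averaging over $m$ gives the following. It covers a wider range of $k$ than \cite{Kuc,MPRST2}, with a larger running time.

\begin{corollary}\label{cor:all}
There is an absolute $c>0$ such that for $3\le k\le c\sqrt n$, the average running time of this solver over all $k$-colorable graphs on $[n]$ is $n^{O(1)}$.
\end{corollary}

\subsection{Key New Idea and Comparison to Prior Works}

A related idea appears in \cite{MPRST1}. They observe that a typical $2$-colorable hypergraph contains a small uniquely colorable piece whose coloring forces that of every other vertex. The exceptions are rare enough to pay for exhaustive search. This is proved in the planted model, and is carried over to the uniform model by counting.

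Two things go wrong when $m=O(n)$. First, typical instances have variables that are not forced at all, so the running time depends on the sizes of the clusters that these variables form. One needs to know that a cluster of size $t$ appears with probability at most $ne^{-Kt}$, for a large constant $K$. Second, counting loses a factor equal to the average number of solutions, which is now exponential in $n$. (This is the ``exchange rate'' of \cite{CKV1,CKV2}.) So counting says nothing about clusters of size $o(n)$.

We also use a rigid piece, which we call an \emph{anchor}, but allow it to contain up to half of the constraints. It fails to exist only with exponentially small probability, so here counting is enough. The new idea is to use the anchor to analyze the distribution itself. Once the anchor and the constraints on the few variables it does not force are in place, the remaining constraints have no effect on the set of solutions. They can therefore be exchanged for other constraints without changing the lexicographically first solution. A short switching argument then gives, directly in the uniform model, tail bounds of the same form as in the planted model (Lemma~\ref{lem:switch}).

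The outline of our algorithm is classical. Estimating a solution, discarding the doubtful variables and searching the small components that remain is the scheme of \cite{AK}. Majority vote, and exhaustive correction of a few errors in order to bound the expected time, appear in \cite{KV}; see also \cite{Bot}. Propagation of forced values is used in \cite{Tur,KSV,MPRST1}, and the first solution serves as a canonical choice in \cite{MPRST1}. To reach average degree $Ck^2$ we use a semidefinite program. Coja-Oghlan \cite{CO} used semidefinite programming to color semirandom planted graphs of degree $C\max\{k^2,k\log n\}$ in polynomial expected time. Our analysis of the program applies Grothendieck's inequality, following Gu\'edon and Vershynin \cite{GV}, and bounds the error in terms of itself, in the spirit of Fei and Chen \cite{FC}.

\subsection{Paper Overview}

Section~\ref{sec:good} sets up a common language for the two problems, defines good instances, and states that all but an $e^{-4n}$ fraction of the instances are good (Lemma~\ref{lem:good}). Section~\ref{sec:alg} presents the solver and derives our results from this and from two tail bounds (Lemma~\ref{lem:tails}). Section~\ref{sec:switch} proves the tail bounds, and Section~\ref{sec:proofgood} proves Lemma~\ref{lem:good}.

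\section{A Useful Property for Sparse Instances}\label{sec:good}

We treat the two problems together. The set of variables is $V=[n]$.
\begin{itemize}
\item For \emph{satisfiability}, the values are $0,1$, a constraint is a clause on $r$ variables, and we put $\kappa=2^r-1$.
\item For \emph{coloring}, the values are $1,\dots,k$, a constraint is an edge, and we put $r=2$ and $\kappa=k$.
\end{itemize}
Let $U$ be the set of all possible constraints and let $N=|U|$. Every variable lies in $rN/n$ of them. For an assignment $\sigma$, let $A_\sigma\subseteq U$ consist of the constraints that $\sigma$ satisfies. For $F\subseteq U$ put $\Sol(F)=\{\sigma:F\subseteq A_\sigma\}$. Let $\T$ be the family of $m$-element sets $F\subseteq U$ that have a solution; we assume $\T\ne\emptyset$. For $F\in\T$ we write $\sigma_F$ for its lexicographically first solution.

We assume that $m\ge C\kappa^2n$, where $C$ is sufficiently large in terms of $r$. The constants in $O(\cdot)$ depend only on $r$, and not on $C$. Thus for coloring all constants are absolute. Put
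\[
d=\frac{rm}{n},\qquad D=\frac d\kappa,\qquad s=\Big\lfloor\frac{n}{1000r\kappa}\Big\rfloor .
\]
Since $m\le N$, taking $C$ large makes $n/\kappa$ large. For coloring we have $n\ge d\ge2Ck^2$. In both problems
\begin{equation}\label{eq:par}
D\ge C\kappa,\qquad s\ge\frac{n}{2000r\kappa},\qquad sD\ge\frac{Cn}{2000}.
\end{equation}

Two assignments are \emph{close} if they differ on at most $s$ variables. In the coloring problem we allow the colors of one of them to be permuted first. For a map $\sigma:V\to[k]$ we write $V_i=\sigma^{-1}(i)$, $n_i=|V_i|$ and $\Delta=\sum_i(n_i-n/k)^2$. We call $\sigma$ \emph{balanced} if $\Delta\le20n^2/d$. In the satisfiability problem every assignment is called balanced. For coloring, $|A_\sigma|=\frac12(n^2-n^2/k-\Delta)$. Hence a balanced $\sigma$ satisfies
\begin{equation}\label{eq:bal}
|A_\sigma|\ge N/2,\qquad\text{and, for coloring,}\qquad |n_i-n/k|\le n/(100k)\ \text{ for all } i.
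\end{equation}

We now define what it means for a value to be forced. Let $\sigma$ be any assignment, let $v\in V$ and $R\subseteq V$, and let $i\neq\sigma(v)$ be a value. Denote by $W_\sigma(v,i,R)$ the set of constraints in $A_\sigma$ that become violated when the value of $v$ is changed to $i$, and that have no variable in $R\setminus\{v\}$. The \emph{support} of $v$ is
\[
\supp_F^\sigma(v,R)=\min_{i\ne\sigma(v)}|F\cap W_\sigma(v,i,R)| .
\]
For satisfiability, this counts the clauses in which $v$ gives the only true literal and the other variables avoid $R$. For coloring, it is the least number of neighbors that $v$ has in a set $V_i\setminus R$ with $i\ne\sigma(v)$.

\begin{claim}\label{clm:basic}
\begin{itemize}
\item[(a)] If $\tau\in\Sol(F)$ agrees with $\sigma$ outside $R$ and $\tau(v)\ne\sigma(v)$, then $\supp_F^\sigma(v,R)=0$.
\item[(b)] If $u,v\in R$ are distinct, then $W_\sigma(u,i,R)$ and $W_\sigma(v,j,R)$ are disjoint.
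\item[(c)] If $\sigma$ is balanced and $|R|\le3s$, then $|W_\sigma(v,i,R)|\ge\frac34DN/m$.
\end{itemize}
\end{claim}
\begin{proof}
For (a), note that $\tau$ violates every member of $W_\sigma(v,\tau(v),R)$. For (b), the constraints in the first set contain $u$ and those in the second do not. We turn to (c). For coloring, the set has size at least $0.99n/k-3s$, while $DN/m=(n-1)/k$. For satisfiability, it has size at least $\binom{n-1-3s}{r-1}\ge0.9\binom{n-1}{r-1}$, while $DN/m=\frac{2^r}{\kappa}\binom{n-1}{r-1}\le\frac87\binom{n-1}{r-1}$.
\end{proof}

The solver begins with a procedure \textsc{Estimate}$(F)$ that returns a rough assignment. For satisfiability this is majority vote: each variable gets the value that makes the larger number of its occurrences true, with ties broken in favor of $0$.

For coloring, let $\K$ be the set of positive semidefinite $n\times n$ matrices $X$ with
\[
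X_{uu}=1,\qquad X_{uv}\ge0,\qquad \sum_{u,v}X_{uv}\ge n^2/k .
\]
For $\tau:V\to[k]$, let $X^\tau_{uv}$ be $1$ if $\tau(u)=\tau(v)$ and $0$ otherwise. Then $X^\tau\in\K$. So if $F$ is $k$-colorable, the minimum of $\sum_{uv\in F}X_{uv}$ over $\K$ is $0$. In the off-diagonal coordinates, $\K$ is a bounded convex set with a polynomial time separation oracle, and it contains the ball of radius $1/(10n)$ around $(\frac12,\dots,\frac12)$. Hence the ellipsoid method \cite{GLS} finds in polynomial time a rational $X\in\K$ with $\sum_{uv\in F}X_{uv}\le1$.

\textsc{Estimate} computes such an $X$ and rounds it as follows. Let $B(u)=\{v:X_{uv}\ge1/2\}$, and define the distance between $u$ and $v$ to be $|B(u)\triangle B(v)|$. For $i=1,\dots,k$, look for a vertex $u$ that has at least $n/(2k)$ uncolored vertices within distance $n/(5k)$. If there is one, give color $i$ to all the uncolored vertices within distance $2n/(5k)$ of $u$. At the end, give color $1$ to any vertices that remain.

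\begin{definition}[Good instances]\label{def:good}
Let $F\in\T$ and $\sigma\in\Sol(F)$. The pair $(F,\sigma)$ is \emph{good} if $\sigma$ is balanced and there is a set $F_0\subseteq F$ with $|F_0|\le m/2$, called an \emph{anchor}, such that:
\begin{itemize}
\item[(i)] Every solution of $F_0$ is close to $\sigma$.
\item[(ii)] For every $R\subseteq V$ with $|R|\le2s$, fewer than $s$ variables $v$ have $\supp^\sigma_{F_0}(v,R)<D/10$.
\item[(iii)] Every set of $s$ variables meets at most $m/4$ constraints of $F$.
\item[(iv)] The output of \textsc{Estimate}$(F)$ is close to $\sigma$.
\end{itemize}
The instance $F$ is \emph{good} if $(F,\sigma)$ is good for every $\sigma\in\Sol(F)$.
\end{definition}

The next lemma shows that the anchor is rigid, and that this makes many constraints redundant.

\begin{lemma}\label{lem:rigid}
If $(F,\sigma)$ is good, then $|\Sol(F)|\le2^n$, and there is $Q\subseteq F$ with $|Q|\ge m/4$ and $\Sol(F\setminus Q)=\Sol(F)$.
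\end{lemma}
\begin{proof}
Call a solution of $F_0$ \emph{aligned} if it differs from $\sigma$ on at most $s$ variables, with no permutation of colors. Let $Z$ be the set of variables on which some aligned solution differs from $\sigma$. We claim that $|Z|<s$. If not, add the difference sets of aligned solutions one at a time until their union $R$ has at least $s$ elements. Then $|R|\le2s$. By Claim~\ref{clm:basic}(a), every $v\in R$ has $\supp_{F_0}^\sigma(v,R)=0$. This contradicts (ii).

By (i), every solution of $F_0$ agrees with $\sigma$ outside $Z$, up to a permutation of colors. For coloring this gives $|\Sol(F)|\le k!\,k^s\le2^{k^2+ks}\le2^n$. For satisfiability the bound $2^n$ is trivial.

Let $Q$ consist of the constraints in $F\setminus F_0$ that avoid $Z$. By (iii), $|Q|\ge m-m/2-m/4$. A solution of $F\setminus Q$ is a solution of $F_0$, so by the previous paragraph it satisfies $Q$.
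\end{proof}

From now on, $F\sim\T$ means that $F$ is chosen uniformly from $\T$.

\begin{lemma}\label{lem:good}
An instance $F\sim\T$ is good with probability at least $1-e^{-4n}$.
\end{lemma}

We prove this in Section~\ref{sec:proofgood}, by first treating the planted model and then counting with the help of Lemma~\ref{lem:rigid}.

\section{Solving Sparse Instances}\label{sec:alg}

In this section we prove Theorems~\ref{thm:sat} and~\ref{thm:col}. Informally, the solver computes an estimate and discards the variables whose estimated values have little support. Usually all the values that remain are correct, and they force most of the others. The unforced variables fall into small components, which are solved separately. In case a few wrong values survive, the solver also tries erasing small sets $Y$ of variables.

Given a partial assignment, a value $i$ is \emph{excluded} for an unassigned variable $v$ if setting $v=i$ violates a constraint of $F$ whose other variables are all assigned. A constraint of $F$ is \emph{pending} if some extension of the partial assignment violates it. Join two unassigned variables if they occur in a common pending constraint. By \emph{components} we mean the connected components of this graph on the unassigned variables.

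\begin{algorithm}[H]
\caption{Solver for Sparse Instances}
\textbf{Input:} An instance $F$ that has a solution.\qquad \textbf{Output:} A solution of $F$.\\[4pt]
\textbf{Procedure:} \textsc{Solve}$(F)$\\
1.\quad Let $\varphi=\textsc{Estimate}(F)$ and $H=V$.\\
2.\quad \textbf{While} some $v\in H$ has $\supp_F^\varphi(v,V\setminus H)<D/10$, remove $v$ from $H$.\\
3.\quad Alternate the steps of (a) and (b), and return the first solution found.\\
\hspace*{2.5em}(a) Run \textsc{Complete}$(\emptyset,n)$.\\
\hspace*{2.5em}(b) \textbf{For} $t=1,\dots,n$, run \textsc{Complete}$(Y,t)$ for each of the first $2^t$ sets $Y\subseteq V$,\\
\hspace*{4.2em}where the sets are listed in order of increasing size.\\[4pt]
\textbf{Procedure:} \textsc{Complete}$(Y,t)$\\
4.\quad Assign $H\setminus Y$ according to $\varphi$, and leave the other variables unassigned.\\
5.\quad \textbf{While} some unassigned variable has exactly one non-excluded value, give it that value.\\
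6.\quad \textbf{If} some component has more than $t$ variables, fail.\\
7.\quad For each component, search for values that satisfy all its pending constraints.\\
8.\quad \textbf{If} this produces a solution of $F$, return it. \textbf{Else} fail.
\end{algorithm}

We first record the cost of the steps. Put $M=m$ for satisfiability. For coloring, let $M$ be a sufficiently large absolute power of $n$. All the work in Steps 1--2, and in Steps 4--6 and 8 of one call, takes time $O(M)$. For satisfiability this is done by keeping a counter for every clause and variable, as in unit propagation.

In Step 7, a component with $u$ variables costs $O(3^uM/n)$. For satisfiability, we restrict the pending clauses to the unassigned variables and remove duplicates by radix sort, in total time $O(m)$. The component is then left with at most $(2u+1)^r$ clauses, and we try all $2^u$ assignments. For coloring, we compute for $i=1,\dots,k$ which subsets of the component can be colored with non-excluded colors from $\{1,\dots,i\}$. Each $i$ requires one pass over the $3^u$ pairs of nested subsets.

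It follows that \textsc{Complete}$(Y,t)$ takes time $O(3^tM)$, and that the first $t$ rounds of (b) take time $O(6^tM)$. Round $n$ includes the call \textsc{Complete}$(V,n)$, which is an exhaustive search. Hence \textsc{Solve} is a solver, and its worst case running time is $O(6^nM)$.

On good instances the running time is governed by two kinds of sets.

\begin{definition}\label{def:obstacles}
Let $F\in\T$.
\begin{itemize}
\item A set $Y\subseteq V$ is \emph{dense} if $1\le|Y|\le s$ and at least $D|Y|/20$ constraints of $F$ have two or more variables in $Y$.
\item A set $T\subseteq V$ is \emph{loose} if $1\le|T|\le2s$, every $v\in T$ has $\supp_F^{\sigma_F}(v,T)=0$, and $T$ is connected when we join variables that occur in a common constraint of $F$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:det}
If $F$ is good, then there is a set $Y^*$, either empty or dense, with the following property. In \textsc{Complete}$(Y^*,t)$ every component is loose, and the call succeeds if no component has more than $t$ variables.
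\end{lemma}
\begin{proof}
Let $\sigma=\sigma_F$. Renaming the colors of $\varphi$ has no effect on $H$, on the components, or on the success of a call. So by (iv) we may assume that $E=\{v:\varphi(v)\neq\sigma(v)\}$ has at most $s$ elements.

We claim that Step 2 removes fewer than $s$ variables outside $E$. If not, let $R$ consist of $E$ and the first $s$ such variables. Consider the moment at which one of these $s$ variables, $v$, is removed. At that moment $V\setminus R\subseteq H$, and $\varphi$ agrees with $\sigma$ on $(V\setminus R)\cup\{v\}$. Hence
\[
\supp_{F_0}^\sigma(v,R)\le\supp_F^\varphi(v,V\setminus H)<D/10 .
\]
Since $|R|\le2s$, this contradicts (ii).

Let $H$ now be the final set, and put $Y^*=H\cap E$. For $v\in Y^*$, the set $F\cap W_\varphi(v,\sigma(v),V\setminus H)$ contains at least $D/10$ constraints. Each of them has another variable in $Y^*$, since otherwise $\sigma$ would violate it. An edge is counted in this way for at most two variables $v$, and a clause for at most one. So $Y^*$ is empty or dense.

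In \textsc{Complete}$(Y^*,t)$, Step 4 assigns all but at most $2s$ variables, in agreement with $\sigma$. Step 5 preserves this agreement, since $\sigma(v)$ is never excluded for $v$. Thus every component has a solution, given by $\sigma$. The unassigned variables of a pending constraint lie in a single component, so any solutions of the components combine into a solution of $F$.

It remains to show that each component $T$ is loose. It is connected and has size at most $2s$. Let $v\in T$. Since Step 5 has ended, some value $i\ne\sigma(v)$ is not excluded for $v$. Suppose that $F$ contains a constraint $c\in W_\sigma(v,i,T)$. Changing $\sigma$ at $v$ to $i$ gives an extension of the partial assignment that violates $c$. So $c$ is pending, and all its unassigned variables lie in $T$. But $v$ is its only variable in $T$. Hence $c$ excludes $i$, a contradiction.
\end{proof}

The following tail bounds are proved in Section~\ref{sec:switch}.

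\begin{lemma}\label{lem:tails}
Let $F\sim\T$, let $v\in V$, and let $y,t\ge1$.
\begin{itemize}
\item[(a)] The probability that $F$ is good and has a dense set of size $y$ is at most $(en/y)^{-4y}$.
\item[(b)] The probability that $F$ is good and has a loose set of size $t$ containing $v$ is at most $100^{-t}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof (of Theorems \ref{thm:sat} and \ref{thm:col})]
We show that the average running time is $O(M)$. By Lemma~\ref{lem:good}, the instances that are not good contribute $O(6^nM)e^{-4n}=O(M)$.

Let $\mathcal G$ be the event that $F$ is good. On $\mathcal G$, put $y=|Y^*|$. Let $\lambda_v$ be the largest size of a loose set containing $v$, or $0$ if there is none, and let $\lambda=\max_v\lambda_v$. By Lemma~\ref{lem:tails}(b),
\begin{equation}\label{eq:moment}
\EE\big[\one_{\mathcal G}\,36^{\lambda_v}\big]=O(1),\qquad\text{and so}\qquad\EE\big[\one_{\mathcal G}\,36^{\lambda}\big]=O(n).
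\end{equation}

If $y=0$, then by Lemma~\ref{lem:det} process (a) succeeds in time $O\big(\frac Mn\sum_v3^{\lambda_v}\big)$. By \eqref{eq:moment}, this case contributes $O(M)$.

Suppose that $y\ge1$. There are at most $(en/y)^y$ sets of size at most $y$. So by Lemma~\ref{lem:det}, process (b) succeeds no later than round $\max\{\lambda,\lceil y\log_2(en/y)\rceil\}$. This takes time
\[
O\big(M\,(en/y)^{3y}+M\,6^\lambda\big).
\]
By Lemma~\ref{lem:tails}(a), the first term contributes $O(M)\sum_{y=1}^s(en/y)^{-y}=O(M)$. Since $(en/y)^y\ge en$ for $1\le y\le n$, the same lemma gives $\PP(\mathcal G,\,y\ge1)\le1/n$. By Cauchy--Schwarz and \eqref{eq:moment}, the second term contributes at most $O(M)\sqrt{O(n)\cdot1/n}=O(M)$.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor:all})]
For small $c$, Theorem~\ref{thm:col} applies to every $m\ge n^2/100$. There are at most $(50e)^{n^2/100}\le2^{n^2/10}$ graphs with fewer edges, and each takes time $6^nn^{O(1)}$. Their contribution is negligible, as there are at least $2^{\lfloor n^2/4\rfloor}$ graphs that are $k$-colorable.
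\end{proof}

\section{Switching in the Uniform Model}\label{sec:switch}

Here we prove Lemma~\ref{lem:tails}. We need to bound the probability that certain constraints are present and others are absent. Presence is the easier part.

\begin{lemma}\label{lem:present}
For every $S\subseteq U$, an instance $F\sim\T$ satisfies
\[
\PP\big(\sigma_F\text{ is balanced and }S\subseteq F\big)\le(4m/N)^{|S|}.
\]
\end{lemma}
\begin{proof}
We may assume that $4m<N$ and that $j=|S|\le m$. Given $F$ in the event, replace $S$ by any $j$-element set $S'\subseteq A_{\sigma_F}\setminus F$. By \eqref{eq:bal} there are at least $\binom{\lceil N/4\rceil}{j}$ choices, and each gives some $F'\in\T$. The pair $(F',S')$ determines $F$, and $S'\subseteq F'$. So each $F'$ arises at most $\binom mj$ times. The probability is therefore at most $\binom mj/\binom{\lceil N/4\rceil}{j}\le(4m/N)^j$.
\end{proof}

The next lemma is the heart of the paper. The set of absent constraints may depend on the first solution, and yet we pay nothing for the number of solutions.

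\begin{lemma}\label{lem:switch}
Let $S\subseteq U$ with $|S|\le m/8$, and let $\Sigma$ be a set of balanced assignments. For each $\sigma\in\Sigma$, let $W_\sigma\subseteq A_\sigma$ have size at least $w\ge0$. Then $F\sim\T$ satisfies
\[
\PP\big(F\text{ is good},\ S\subseteq F,\ \sigma_F\in\Sigma,\ F\cap W_{\sigma_F}=\emptyset\big)
\le\Big(\frac{4m}N\Big)^{|S|}\exp\Big(1-\frac{wm}{48N}\Big).
\]
\end{lemma}
\begin{proof}
Fix $\sigma\in\Sigma$, and let
\[
\mathcal B_\sigma=\{F\in\T:\sigma_F=\sigma,\ S\subseteq F\},\qquad
\mathcal A_\sigma=\{F\in\mathcal B_\sigma:F\text{ is good},\ F\cap W_\sigma=\emptyset\}.
\]
Put $j=\lfloor wm/(48N)\rfloor$, and note that $j\le m/48$. We will show that $|\mathcal A_\sigma|\le e^{-j}|\mathcal B_\sigma|$. The lemma then follows by summing over $\sigma\in\Sigma$ and applying Lemma~\ref{lem:present}, because the families $\mathcal B_\sigma$ are disjoint. We may assume that $j\ge1$.

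Let $F\in\mathcal A_\sigma$, and take $Q\subseteq F$ from Lemma~\ref{lem:rigid}. Choose $j$-element sets $I\subseteq W_\sigma$ and $J\subseteq Q\setminus S$, and put $F'=(F\setminus J)\cup I$. Then $F'$ has $m$ elements, contains $S$, and is satisfied by $\sigma$. It also contains $F\setminus Q$, so
\[
\sigma\in\Sol(F')\subseteq\Sol(F\setminus Q)=\Sol(F).
\]
As $\sigma$ is the first element of $\Sol(F)$, it is the first element of $\Sol(F')$. Thus $F'\in\mathcal B_\sigma$.

Given $F'$, we recover $I$ as $F'\cap W_\sigma$, and then $J$ determines $F$. So each $F'$ arises at most $\binom Nj$ times. Since $|Q\setminus S|\ge m/8$, we conclude that
\[
|\mathcal B_\sigma|\ \ge\ |\mathcal A_\sigma|\binom{|W_\sigma|}{j}\frac{\binom{\lceil m/8\rceil}{j}}{\binom Nj}
\ \ge\ |\mathcal A_\sigma|\Big(\frac wj\cdot\frac{m}{16N}\Big)^j\ \ge\ 3^j|\mathcal A_\sigma| .\qedhere
\]
\end{proof}

\begin{proof}[Proof (of Lemma \ref{lem:tails})]
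For (a) we may assume that $y\le s$. Put $h=\lceil Dy/20\rceil$. At most $r^2y^2N/(2n^2)$ constraints have two or more variables in a given set of size $y$. By Lemma~\ref{lem:present} and a union bound, the probability in question is at most
\[
\Big(\frac{en}y\Big)^y\Big(\frac{e\,r^2y^2N}{2n^2h}\cdot\frac{4m}N\Big)^h\le\Big(\frac{en}y\Big)^yx^{h},
\qquad\text{where}\quad x=\frac{110\,r\kappa y}{n}\le\frac12 .
\]
As $D\ge C\kappa$, we have
\[
x^{D/20}\le2^{5-D/20}x^5\le\Big(\frac{x}{300r\kappa}\Big)^5\le\Big(\frac y{en}\Big)^5 .
\]
So $x^h\le(en/y)^{-5y}$, which proves (a).

For (b) we may assume that $t\le2s$. Let $T\ni v$ be a loose set of size $t$. We explore $T$ by keeping a list of variables, initially just $v$, and processing it in order. When processing $u$, as long as some constraint of $F$ contains both $u$ and an unlisted variable of $T$, we select it and append its unlisted variables from $T$ in increasing order. Since $T$ is connected, this lists all of $T$. It selects a set $S\subseteq F$ of at most $t-1\le m/8$ constraints.

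The pair $(T,S)$ is determined by the following data. First, the number of constraints selected at each of the $t$ positions of the list, for which there are at most $4^t$ possibilities. Second, the identity of each selected constraint and the variables that it appends, for which there are at most $2^r\cdot rN/n$ possibilities per constraint. Summing over all the pairs that can arise for any $F$, we get
\begin{equation}\label{eq:witness}
\sum_{(T,S)}(4m/N)^{|S|}\le4^t\,(2^{r+2}d)^t .
\end{equation}

As $T$ is loose, each $u\in T$ has a value $i_u\ne\sigma_F(u)$ with $F\cap W_{\sigma_F}(u,i_u,T)=\emptyset$. Fix $(T,S)$, and fix one of the at most $\kappa^t$ choices of $(i_u)_{u\in T}$. Let $\Sigma$ be the set of balanced $\sigma$ with $\sigma(u)\ne i_u$ for all $u\in T$, and put
\[
W_\sigma=\bigcup_{u\in T}W_\sigma(u,i_u,T).
\]
By Claim~\ref{clm:basic}(b) and (c), we may apply Lemma~\ref{lem:switch} with $w=\frac34tDN/m$. Together with \eqref{eq:witness}, and using $d=\kappa D$ and $\kappa\le D$, this bounds the probability in (b) by
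\[
(2^{r+4}\kappa d)^t\,e^{1-tD/64}\le\big(2^{r+4}D^3e^{1-D/64}\big)^t\le100^{-t}.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:good}}\label{sec:proofgood}

We use the following standard inequalities.

\begin{fact}[Chernoff and Bernstein; see \cite{BLM}]\label{fact:tail}
Let $\zeta$ be binomial with mean $\mu$. For $0<\delta\le1$ we have $\PP(\zeta\le(1-\delta)\mu)\le e^{-\delta^2\mu/2}$ and $\PP(\zeta\ge(1+\delta)\mu)\le e^{-\delta^2\mu/3}$. For $x\ge6\mu$ we have $\PP(\zeta\ge x)\le2^{-x}$.

A sum of independent centered variables, each bounded by $b$ in absolute value and with total variance at most $\nu$, exceeds $\sqrt{2\nu x}+2bx/3$ with probability at most $e^{-x}$.
\end{fact}

\begin{fact}[Grothendieck's inequality; see \cite{GV}]\label{fact:groth}
For every real matrix $(a_{uv})$ and all vectors $\eta_1,\dots,\eta_n$ of Euclidean norm at most $1$,
\[
\Big|\sum_{u,v}a_{uv}\langle\eta_u,\eta_v\rangle\Big|\le2\max_{\alpha,\beta\in\{\pm1\}^n}\sum_{u,v}a_{uv}\alpha_u\beta_v .
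\]
\end{fact}

We first work in a planted model with independent constraints. Fix a balanced $\sigma$ with $|A_\sigma|\ge m$, and put $p=m/|A_\sigma|$ and $q=p/3$. Thus $m/N\le p\le2m/N$. Let $F$ contain each member of $A_\sigma$ independently with probability $p$. Let $F_0$ contain each member of $F$ independently with probability $1/3$. We will prove the following.

\begin{lemma}\label{lem:planted}
In this model, with probability at least $1-e^{-6n}$, we have $|F_0|\le m/2$ and items (i)--(iv) of Definition~\ref{def:good} hold.
\end{lemma}

This follows at once from Lemmas~\ref{lem:common}, \ref{lem:satplanted} and~\ref{lem:colplanted} below, since $n$ is large.

\begin{lemma}\label{lem:common}
With probability $1-O(e^{-7n})$, we have $|F_0|\le m/2$ and items (ii) and (iii) hold.
\end{lemma}
\begin{proof}
The mean of $|F_0|$ is $m/3$, so it exceeds $m/2$ with probability at most $e^{-m/36}$. The expected number of constraints of $F$ meeting a given set of $s$ variables is at most $p\,srN/n\le m/500$. So (iii) fails with probability at most $2^n2^{-m/4}$. Both bounds suffice, as $m\ge Cn$.

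Suppose that (ii) fails. Then there are sets $R,Z$ with $|R|\le2s$ and $|Z|=s$, and values $i_v\ne\sigma(v)$ for $v\in Z$, such that $F_0$ has fewer than $sD/10$ members in
\[
\bigcup_{v\in Z}W_\sigma(v,i_v,R\cup Z).
\]
For a fixed choice, Claim~\ref{clm:basic}(b) and (c) show that the expected number of such members is at least $q\cdot\frac34sDN/m\ge sD/4$. So the choice is bad with probability at most $e^{-sD/25}$. There are at most $4^n\kappa^s\le8^n$ choices, and we finish by \eqref{eq:par}.
\end{proof}

\begin{lemma}\label{lem:satplanted}
For satisfiability, items (i) and (iv) hold with probability $1-O(e^{-7n})$.
\end{lemma}
\begin{proof}
Note that $p\binom{n-1}{r-1}=D$. Suppose that $\tau$ differs from $\sigma$ on more than $s$ variables. Every $r$-set that meets these variables carries a clause of $A_\sigma$ that $\tau$ violates, and there are at least $\frac sr\binom{n-1}{r-1}$ such $r$-sets. Hence $\tau$ satisfies $F_0$ with probability at most $e^{-sD/(3r)}$. A union bound over $\tau$ and \eqref{eq:par} give (i).

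For (iv), fix a set $Z$ of $s$ variables. For a clause $c$, let $g(c)$ be the number of its literals on $Z$ that are true under $\sigma$, minus the number that are false. If majority vote errs on all of $Z$, then $\sum_{c\in F}g(c)\le0$.

On a fixed $r$-set $P$, the sum of $g$ over all $2^r$ clauses is $0$, and the one clause outside $A_\sigma$ has $g=-|P\cap Z|$. So $\sum_{c\in F}g(c)$ has mean $p\sum_P|P\cap Z|=sD$. Its variance is at most $p\sum_P\kappa r|P\cap Z|=\kappa r\,sD$, and $|g|\le r$. By Bernstein's inequality it is nonpositive with probability at most $e^{-\gamma sD}$, where $\gamma>0$ depends only on $r$. A union bound over $Z$ and \eqref{eq:par} give (iv).
\end{proof}

We now turn to coloring, where $d/(3n)\le q\le d/n$. Let $m_{ij}$ be the number of edges of $F_0$ between $V_i$ and $V_j$. Let $\deg(u,i)$ be the number of $F_0$-neighbors of $u$ in $V_i$. Call a pair $(u,i)$ with $i\ne\sigma(u)$ \emph{deficient} if $\deg(u,i)<0.9qn_i$. Put $a_{uv}=\one[uv\in F_0]-q$ if $\sigma(u)\ne\sigma(v)$, and $a_{uv}=0$ otherwise.

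\begin{lemma}\label{lem:three}
With probability $1-O(e^{-7n})$ the following hold.
\begin{itemize}
\item[(a)] $m_{ij}\le1.1qn_in_j$ for all $i\ne j$.
\item[(b)] There are $O(n/D)$ deficient pairs.
\item[(c)] For all vectors $\xi_1,\dots,\xi_n$ with $\|\xi_u\|\le2$ and $\sum_u\|\xi_u\|^2\le n$,
\[
\Big|\sum_{u,v}a_{uv}\langle\xi_u,\xi_v\rangle\Big|=O\Big(\sqrt d\,\sum_u\|\xi_u\|^2+n\Big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:bal}, the mean of $m_{ij}$ is $qn_in_j\ge Cn/2$. So (a) follows from Chernoff's bound and a union bound.

For (b), we have $qn_i\ge0.33D$, so each pair is deficient with probability at most $e^{-D/700}$. The pairs $(u,i)$ with $\sigma(u)<i$ depend on disjoint sets of edges. Hence the probability that at least $x=\lceil10^4n/D\rceil$ of them are deficient is at most
\[
(enk/x)^xe^{-xD/700}\le\big(D^2e^{-D/700}\big)^x\le e^{-10n}.
\]
The same holds for the pairs with $\sigma(u)>i$. As $D\le n$, we have $x=O(n/D)$.

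For (c), call $(\theta,\omega)$ \emph{admissible} if $\theta\in\{\frac1n,\frac2n,\dots,1\}$ and $\omega_u=\theta j_u\le3$ for all $u$, where the $j_u$ are positive integers with $\sum_uj_u^2\le4n$. This implies $\sum_uj_u\le2n$, so there are at most $n\binom{2n}n\le n4^n$ admissible pairs. Fix one, and fix $\alpha,\beta\in\{\pm1\}^n$. Then
\[
\sum_{u,v}a_{uv}\omega_u\omega_v\alpha_u\beta_v=\sum_{u<v}a_{uv}\omega_u\omega_v(\alpha_u\beta_v+\alpha_v\beta_u)
\]
is a sum of independent centered terms, each bounded by $18$. Its variance is at most $2q(\sum_u\omega_u^2)^2\le32dn\theta^4$. Apply Bernstein's inequality with $x=12n$. With probability at least $1-n16^ne^{-12n}\ge1-e^{-9n}$, the sum is at most $O(\sqrt d\,n\theta^2+n)$ for all admissible $(\theta,\omega)$ and all $\alpha,\beta$. Assume that this holds.

Given the vectors $\xi_u$, define $\rho\in[0,1]$ by $n\rho^2=\sum_u\|\xi_u\|^2$. Put
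\[
\theta=\max\{1,\lceil n\rho\rceil\}/n,\qquad j_u=\max\{1,\lceil\|\xi_u\|/\theta\rceil\},\qquad\omega_u=\theta j_u .
\]
Then $\rho\le\theta\le\rho+1/n$ and $\|\xi_u\|\le\omega_u\le\|\xi_u\|+\theta\le3$. Also $\sum_uj_u^2\le2n\rho^2/\theta^2+2n\le4n$, so $(\theta,\omega)$ is admissible. Apply Fact~\ref{fact:groth} to the matrix $(a_{uv}\omega_u\omega_v)$ and the vectors $\xi_u/\omega_u$. Since $n\theta^2\le2n\rho^2+2/n$, this gives (c).
\end{proof}

\begin{lemma}\label{lem:sdp}
Assume (a)--(c) of Lemma~\ref{lem:three}. Then every $X\in\K$ with $\sum_{uv\in F_0}X_{uv}\le1$ satisfies
\[
\sum_{u,v}|X_{uv}-X^\sigma_{uv}|=O(n^2/d).
\]
\end{lemma}
\begin{proof}
Write $X_{uv}=\langle x_u,x_v\rangle$ with unit vectors $x_u$. Let $z_i$ be the mean of the $x_u$ over $u\in V_i$, and put $\xi_u=x_u-z_{\sigma(u)}$. All the inner products $\langle x_u,z_i\rangle$ and $\langle z_i,z_j\rangle$ lie in $[0,1]$. The sum that we wish to bound is $\Lambda+\Gamma$, where
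\begin{align*}
\Lambda&=\sum_{\sigma(u)\ne\sigma(v)}X_{uv}=\sum_u\sum_{i\ne\sigma(u)}n_i\langle x_u,z_i\rangle=\sum_{i\ne j}n_in_j\langle z_i,z_j\rangle,\\
\Gamma&=\sum_{\sigma(u)=\sigma(v)}(1-X_{uv})=\sum_in_i^2(1-\|z_i\|^2).
\end{align*}
Here all sums run over ordered pairs. Since $\sum_{u,v}X_{uv}=\Lambda+n^2/k+\Delta-\Gamma$ is at least $n^2/k$, we have $\Gamma\le\Lambda+\Delta$. Also $\sum_u\|\xi_u\|^2=\sum_in_i(1-\|z_i\|^2)$. This is at most $n$, and by \eqref{eq:bal} it satisfies
\begin{equation}\label{eq:xi}
\sum_u\|\xi_u\|^2\le\frac{2k}n\,\Gamma\le\frac{2k}n(\Lambda+\Delta).
\end{equation}

Now sum the identity
\[
X_{uv}=\langle x_u,z_{\sigma(v)}\rangle+\langle z_{\sigma(u)},x_v\rangle-\langle z_{\sigma(u)},z_{\sigma(v)}\rangle+\langle\xi_u,\xi_v\rangle
\]
over the ordered pairs of vertices that are adjacent in $F_0$. The $\xi_u$ sum to zero on every class, so in the last term we may replace the adjacency matrix by $(a_{uv})$. We obtain
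\[
2\ \ge\ 2\sum_u\sum_{i\ne\sigma(u)}\deg(u,i)\langle x_u,z_i\rangle-\sum_{i\ne j}m_{ij}\langle z_i,z_j\rangle+\sum_{u,v}a_{uv}\langle\xi_u,\xi_v\rangle .
\]
We bound the three terms in turn. Since $qn_i=O(D)$, item (b) shows that the first is at least $1.8q\Lambda-O(n)$. By (a), the sum being subtracted is at most $1.1q\Lambda$. By (c) and \eqref{eq:xi}, the third has absolute value
\[
O\Big(\frac{k\sqrt d}{n}(\Lambda+\Delta)+n\Big)\le0.1q(\Lambda+\Delta)+O(n).
\]
Here we used that $k\sqrt d/n\le3qk/\sqrt d\le3q/\sqrt C$ and that $C$ is large. As $q\Delta\le20n$, we conclude that $0.6q\Lambda=O(n)$. Hence $\Lambda+\Gamma\le2\Lambda+\Delta=O(n^2/d)$.
\end{proof}

\begin{lemma}\label{lem:colplanted}
For coloring, items (i) and (iv) hold with probability $1-O(e^{-7n})$.
\end{lemma}
\begin{proof}
Assume (a)--(c) of Lemma~\ref{lem:three}. Let $X$ be as in Lemma~\ref{lem:sdp}, and define $B(u)$ from $X$ as in \textsc{Estimate}. Call $u$ \emph{typical} if $|B(u)\triangle V_{\sigma(u)}|\le n/(10k)$. Every $v\in B(u)\triangle V_{\sigma(u)}$ has $|X_{uv}-X^\sigma_{uv}|\ge1/2$. So the number of atypical vertices is
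\[
O(kn/d)=O\big(n/(Ck)\big),
\]
which is at most $s$ for large $C$. By \eqref{eq:bal}, every class has more than $n/(2k)$ typical vertices. Two typical vertices are at distance at most $n/(5k)$ if they lie in the same class, and at least $n/k$ otherwise.

For (i), let $\tau\in\Sol(F_0)$ and take $X=X^\tau$. Then $B(u)$ is the $\tau$-class of $u$. If $u,v$ are typical and $\sigma(u)=\sigma(v)$, then $B(u)$ and $B(v)$ intersect, so $\tau(u)=\tau(v)$. If they are typical and $\sigma(u)\ne\sigma(v)$, then $B(u)\ne B(v)$, so $\tau(u)\ne\tau(v)$. Thus, up to a permutation, $\tau$ agrees with $\sigma$ on all typical vertices.

For (iv), take the matrix $X$ computed by \textsc{Estimate}$(F)$. Lemma~\ref{lem:sdp} applies to it, since $F_0\subseteq F$ and $X$ is nonnegative. We show by induction that each of the $k$ rounds colors all the typical vertices of one new class, and no other typical vertex. A suitable $u$ exists, because any typical vertex of a remaining class will do. Whichever $u$ is chosen, it lies within distance $n/(5k)$ of an uncolored typical vertex $v$, as $n/(2k)>s$. The ball of radius $2n/(5k)$ around $u$ then contains all the typical vertices of the class of $v$, and none from any other class. So the output also agrees with $\sigma$ on all typical vertices, up to a permutation.
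\end{proof}

This completes the proof of Lemma~\ref{lem:planted}. It remains to pass to the uniform model.

\begin{proof}[Proof (of Lemma \ref{lem:good})]
Let $\mathcal P$ be the set of pairs $(F,\sigma)$ with $F\in\T$ and $\sigma\in\Sol(F)$. Each $\sigma$ lies in $\binom{|A_\sigma|}m$ pairs. We first show that at most $e^{-5n}|\mathcal P|$ pairs are not good.

Fix a balanced $\sigma$ with $|A_\sigma|\ge m$. In the model of Lemma~\ref{lem:planted}, the most likely value of $|F|$ is $m$, so it has probability at least $1/(N+1)$. Conditioned on this value, $F$ is a uniform $m$-subset of $A_\sigma$. Hence at most an $(N+1)e^{-6n}$ fraction of the pairs containing $\sigma$ are not good.

Unbalanced assignments occur only for coloring. Call an assignment \emph{equitable} if its class sizes differ by at most one. Equitable assignments have $\Delta\le k$, and they maximize $|A_\sigma|$; denote the maximum by $A\le n^2/2$. They also maximize the multinomial coefficient, so there are at least $k^n/(n+1)^k\ge k^ne^{-n}$ of them. An unbalanced $\sigma$ has $A-|A_\sigma|\ge(\Delta-k)/2$ with $\Delta>20n^2/d$. Therefore
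\[
\binom{|A_\sigma|}m\Big/\binom Am\le\Big(\frac{|A_\sigma|}A\Big)^m\le\exp\Big(-\frac{d(\Delta-k)}{2n}\Big)\le e^{-9n}.
\]
So at most $e^{-8n}|\mathcal P|$ pairs have an unbalanced $\sigma$. Since $(N+1)e^{-6n}+e^{-8n}\le e^{-5n}$, the bound on the number of pairs that are not good follows.

In particular, at least half of the pairs are good. By Lemma~\ref{lem:rigid}, each instance lies in at most $2^n$ good pairs, so $|\T|\ge|\mathcal P|/2^{n+1}$. Every instance that is not good lies in a pair that is not good. The number of such instances is therefore at most
\[
e^{-5n}|\mathcal P|\le2^{n+1}e^{-5n}|\T|\le e^{-4n}|\T| .\qedhere
\]
\end{proof}

\end{document}
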